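\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\prob}{\stackrel{P}{\longrightarrow}}
\newcommand{\one}{{\bf 1}}
\newcommand{\bbr}{{\mathbb R}}
\newcommand{\bbz}{{\mathbb Z}}
\newcommand{\vep}{\varepsilon}
\def\Var{{\rm Var}}
\def\Cov{{\rm Cov}}
\numberwithin{equation}{section}

\begin{document}

\title[Truncated heavy tails with memory]{Truncated heavy tails with memory or, when does a bounded world make a sum Gaussian?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sum of independent observations with truncated power tails is asymptotically Gaussian as soon as many observations reach the truncation level. We determine what replaces this rule under dependence. We consider stationary infinitely divisible processes whose shocks do not change sign, with arbitrarily long memory, truncated at a fixed or a growing level. Under ergodicity alone we find the exact order of the fluctuations of the truncated sums, prove that all their limit laws are infinitely divisible, and give a necessary and sufficient condition for a Gaussian limit. If the level grows, or the process is mixing, we also identify the non-Gaussian limits. Every infinitely divisible law occurs, even for bounded observations. Finally, we characterize the stable processes in this class for which the independent theory remains valid, and describe how it fails for others.
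\end{abstract}

\keywords{heavy tails, truncation, long memory, infinitely divisible process, Central Limit Theorem}

\maketitle

\section{Introduction}\label{sec:intro}

Power tails and strong dependence are often found in the same data. In models of network traffic the former are the standard explanation of the latter (\cite{MRRS}). At the same time the measured quantities are bounded: a link has a capacity, an insurance contract has a limit, an instrument saturates. \cite{CS} asked how much heavy tailed behavior survives such a bound. They considered i.i.d.\ observations $H_j$ with tail exponent $\alpha<2$, truncated at a level $M_n$, and showed that one number decides. If $nP(|H_1|>M_n)\to0$ ({\it soft truncation}), the sum keeps its stable limit. If $nP(|H_1|>M_n)\to\infty$ ({\it hard truncation}), the limit is Gaussian. The data to which they applied this theory are, however, time series. This leads to the question studied here: {\bf when the observations have memory, what decides whether truncation makes their sum Gaussian, and what is the limit if it does not}?

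We answer it for processes built from independent shocks. Let $\nu\neq0$ be a $\sigma$-finite shift invariant measure on $\bbr^\bbz\setminus\{0\}$ with $\int\min(1,x_0^2)\,\nu(dx)<\infty$. Let $\eta$ be a Poisson random measure with mean measure $\nu$, and put
\begin{equation}\label{e:model}
H_j=b+\int x_j\,\bigl[\eta(dx)-\one(|x_j|\le1)\,\nu(dx)\bigr],\quad j\in\bbz.
\end{equation}
We call the points $x$ of $\eta$ {\it shocks}. Every stationary infinitely divisible process without a Gaussian part has this form (\cite{Mar}; see also \cite{Sam}). The class includes all stationary non-Gaussian stable processes, shot noise and infinite source traffic models, and moving averages of Pareto or Student innovations.

Measuring the observations in units of the truncation level, we study
\begin{equation}\label{e:sum}
S_n=\sum_{j=1}^n\phi(H_j/M_n),\qquad M_n\to M\in(0,\infty].
\end{equation}
The main example is $\phi(y)=\max(-1,\min(1,y))$, which we call {\it plain truncation}. It is the model of \cite{CS} without an overshoot beyond the level. Write $\xi=H_0/M$, with $\xi=0$ if $M=\infty$. We use two assumptions.
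\begin{itemize}
\item[(A)] The function $\phi$ is bounded and Lipschitz, $\phi(0)=0$, and $\phi$ is continuously differentiable on an open set $O$ with $P(\xi\in O)=1$.
\item[(B)] The shocks are {\it one-signed}: $\nu$-almost every sequence $x$ is either nonnegative or nonpositive. The function $\phi$ is nondecreasing, and $P(\phi'(\xi)>0)>0$.
\end{itemize}
Plain truncation meets the conditions on $\phi$ if $M=\infty$, or if $P(|H_0|=M)=0<P(|H_0|<M)$. The condition on the shocks excludes cancellation. It holds for nonnegative processes and for moving averages with nonnegative coefficients. For stable processes it is equivalent to association (\cite{LRS}).

In Section \ref{sec:CLT} we prove our main result, a counterpart of the theorems of Khinchin and of Lindeberg and Feller for the sums \eqref{e:sum}. It needs neither regular variation nor a mixing rate. The number of exceedances of the level turns out to be the wrong quantity. What matters is the total contribution of one shock to all the truncated observations: the sum is Gaussian exactly when no such contribution is comparable to the fluctuations of the sum. In Section \ref{sec:limit} we identify the limit. In Section \ref{sec:stable} we return to power tails. There we see that hard truncation may leave the stable limit unchanged, replace it by a stable limit with a different index, or give a Gaussian limit only beyond a new threshold.

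We close this section with the related literature. Later work on the independent model includes the large deviations of \cite{Cha}. \cite{Pau} studies linear processes in which the innovations, rather than the observations, are tapered, so that the sum remains a sum of independent terms. Closest to our work is the theory of a fixed bounded function of a heavy tailed moving average. Gaussian limits were obtained by \cite{Hsi} and \cite{PT}. Stable limits were discovered by \cite{KS} and \cite{Sur02}; see also \cite{Hon} and \cite{BHP}, and \cite{Sur24} for random grain models. The idea of reducing a nonlinear sum to its first order projection comes from these papers. They give sufficient conditions within specific models, usually with regularly varying kernels, and some of them treat cancellations that we do not. For associated sequences with summable covariances the Central Limit Theorem is due to \cite{New}. We are not aware of earlier necessary and sufficient conditions, or of results for general kernels with long memory. Our proof combines a differential equation for the characteristic function, as in \cite{Tik}, with a second order Poincar\'e argument in the spirit of \cite{Chat} and \cite{LPS}.

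\section{A Central Limit Theorem for truncated sums with arbitrary memory}\label{sec:CLT}

Write $\tau(y)=\min(1,|y|)$, and define
$$
w_j(x)=\tau(x_j/M_n),\qquad W_n(x)=\sum_{j=1}^nw_j(x),\qquad
\Lambda_n(B)=\int\tau(W_n/B)^2\,d\nu .
$$
Thus $W_n(x)$ is the size of the truncated shock $x$, added up over the sample. We call a positive sequence $(B_n)$ {\it admissible} if
\begin{equation}\label{e:adm}
\lim_{K\to\infty}\limsup_{n\to\infty}\Lambda_n(KB_n)=0 .
\end{equation}

\begin{theorem}\label{t:main}
Assume (A) and (B). If $M<\infty$, assume also that $(H_j)$ is ergodic.

(i) The sequence $(S_n-b_n)/B_n$ is tight for some constants $b_n$ if and only if $(B_n)$ is admissible. It tends to zero in probability for some $b_n$ if and only if $\Lambda_n(B_n)\to0$.

(ii) If $(S_n-b_n)/B_n\Rightarrow\mu$, then $\mu$ is infinitely divisible.

(iii) This limit $\mu$ is Gaussian (possibly degenerate) if and only if
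\begin{equation}\label{e:lind}
\nu(W_n>\vep B_n)\to0\quad\text{for every }\vep>0 .
\end{equation}
The same statements hold along any subsequence.
\end{theorem}

We say that $S_n$ is {\it asymptotically normal} if $(S_n-b_n)/B_n\Rightarrow N(0,1)$ for some $b_n$ and $B_n$. The theorem gives a criterion in terms of $\nu$ and $M_n$ alone.

\begin{cor}\label{c:main}
Under the assumptions of Theorem \ref{t:main}, put $B_n^*=\inf\{B>0:\Lambda_n(B)\le1\}$. Then $S_n$ is asymptotically normal if and only if \eqref{e:lind} holds with $B_n=B_n^*$. In that case the normalization is of the order of $B_n^*$.
\end{cor}

\subsection{Preliminaries}

For a functional $F$ of $\eta$ let $D_xF=F(\eta+\delta_x)-F(\eta)$, so that $D_xH_j=x_j$. For $u\in[0,1]$ take three independent Poisson measures, with mean measures $u\nu$, $(1-u)\nu$ and $(1-u)\nu$. Let $\eta_1$ be the sum of the first and the second, and $\eta_2$ the sum of the first and the third. We use the following identity of \cite{HP}, in the form of Theorem 20.2 in \cite{LP}. If $F,G\in L^2(P)$ and $DF,DG\in L^2(P\times\nu)$, then
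\begin{equation}\label{e:cov}
\Cov(F,G)=\int_0^1\!\!\int E\bigl[D_xF(\eta_1)\,D_xG(\eta_2)\bigr]\,\nu(dx)\,du .
\end{equation}
Since $\eta_1$ and $\eta_2$ are conditionally i.i.d.\ given their common part,
\begin{equation}\label{e:poin}
\int(ED_xF)^2\,\nu(dx)\le\Var F\le\int E(D_xF)^2\,\nu(dx).
\end{equation}

We will often delete the shocks in a set $A$ with $\nu(A)<\infty$. The remaining Poisson measure $\eta'$ has the conditional law of $\eta$ given $\eta(A)=0$. Hence
\begin{equation}\label{e:delete}
P(\eta'\ne\eta)\le\nu(A),\qquad EF(\eta')\le e^{\nu(A)}EF(\eta)\quad\text{for }F\ge0 .
\end{equation}

We start with two lemmas. Write $\Delta_yf(h)=f(h+y)-f(h)$. By (A) there is a constant $C_1$ with $|\Delta_y\phi(h)|\le C_1\tau(y)$, and so $|D_xS_n|\le C_1W_n(x)$.

\begin{lemma}\label{l:smooth}
(i) Under (A) there are decompositions $\phi=\phi_\vep+\psi_\vep$, $\vep>0$, with
$$
|\Delta_y\phi_\vep|\le C_1\tau(y),\qquad|\Delta_y\Delta_z\phi_\vep|\le C_\vep\tau(y)\tau(z),
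$$
such that the numbers
$$
\omega_n(\vep)=\Bigl\|\sup_{y\neq0}|\Delta_y\psi_\vep(H_0/M_n)|/\tau(y)\Bigr\|_2,\qquad n\le\infty,\ M_\infty=M,
$$
satisfy $\lim_{\vep\to0}\bigl(\omega_\infty(\vep)+\limsup_n\omega_n(\vep)\bigr)=0$.

(ii) Under (A) and (B), $D_xS_n$ has the sign of $x$. There is $c_1>0$ such that $E|D_xS_n|\ge c_1W_n(x)$ for all large $n$ and $\nu$-almost all $x$.
\end{lemma}

\begin{proof}
Let $\phi_\vep$ be the convolution of $\phi$ with a smooth probability density supported by $[-\vep,\vep]$. The two bounds follow because $\phi_\vep$ is an average of translates of $\phi$, and is bounded together with its first two derivatives. As $\vep\to0$, we have $\psi_\vep\to0$ uniformly, and $\psi_\vep'\to0$ uniformly on compact subsets of $O$.

Choose an open set $O'$ with $P(\xi\in O')$ close to $1$, and $r>0$ such that the closed $r$-neighborhood of $O'$ is a compact subset of $O$. Considering $|y|\le r$ and $|y|>r$ separately, we see that $\sup_y|\Delta_y\psi_\vep(h)|/\tau(y)\to0$ uniformly in $h\in O'$. This supremum never exceeds $2C_1$. Since $H_0/M_n\to\xi$, part (i) follows.

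For (ii), choose an open interval $I$ with $P(\xi\in I)>0$, and $r,c>0$ such that $\phi'\ge c$ within distance $r$ of $I$. Then $|\Delta_y\phi(h)|\ge c\min(r,|y|)$ for $h\in I$, and $\liminf_nP(H_0/M_n\in I)>0$. All the terms of $D_xS_n$ have the same sign, so these bounds add up.
\end{proof}

We measure the memory of the process by
$$
c(h)=\int\tau(x_0)\tau(x_h)\,\nu(dx),\qquad\chi=\sum_{h\in\bbz}c(h)\in(0,\infty].
$$
Let $c_n(h)=\int w_0w_h\,d\nu$. If $M<\infty$, then $c_n(h)$ and $c(h)$ agree up to bounded factors. If $M=\infty$, then $\sup_hc_n(h)=c_n(0)\to0$ by dominated convergence. The next lemma is a version of known criteria (\cite{Mar}, \cite{RZ}).

\begin{lemma}\label{l:erg}
Let the shocks be one-signed. The process $(H_j)$ is ergodic if and only if $n^{-2}\sum_{j,k=1}^nc(j-k)\to0$. If it is mixing, then $c(h)\to0$.
\end{lemma}

\begin{proof}
Apply \eqref{e:cov} to $\arctan H_0$ and $\arctan H_h$, and choose $R$ with $P(|H_0|>R)\le1/4$. The product of the two increments is nonnegative. It is at least a constant multiple of $\tau(x_0)\tau(x_h)$ on the event $\{|H_0(\eta_1)|\le R,\ |H_h(\eta_2)|\le R\}$, whose probability is at least $1/2$. Thus $c(h)\le C\,\Cov(\arctan H_0,\arctan H_h)$. This gives the consequences of ergodicity and of mixing.

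Conversely, suppose that the averages of $c$ tend to zero. By \eqref{e:poin}, the time averages of any bounded Lipschitz function of finitely many $H_j$ have vanishing variance. This implies ergodicity.
\end{proof}

In particular, under the assumptions of Theorem \ref{t:main},
\begin{equation}\label{e:erg}
n^{-2}\int W_n^2\,d\nu=n^{-2}\sum_{j,k=1}^nc_n(j-k)\to0 .
\end{equation}

\subsection{The scale of the sum: large shocks are not averaged out}

\begin{proof}[Proof of Theorem \ref{t:main} (i)]
Put $\Theta_n(b,B)=E\,\tau((S_n-b)/B)^2$. We show that there are constants $C$ and $\theta_0>0$ such that, for large $n$ and all $B>0$,
\begin{equation}\label{e:twosided}
\inf_b\Theta_n(b,B)\le C\Lambda_n(B),\qquad
\Lambda_n(B)\le C\,\Theta_n(b,B)\ \text{ if }\Theta_n(b,B)\le\theta_0 .
\end{equation}
Both claims follow from \eqref{e:twosided}, with medians as centering constants.

For the first inequality, delete the shocks in $A=\{W_n>B\}$ and take $b=ES_n(\eta')$. By \eqref{e:poin} and \eqref{e:delete},
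$$
\Theta_n(b,B)\le\nu(A)+C_1^2B^{-2}\int_{A^c}W_n^2\,d\nu\le C\Lambda_n(B).
$$

For the second, write $\theta=\Theta_n(b,B)$ and let $T$ be the plain truncation of $(S_n-b)/B$. Then $\Var T\le\theta$, and $D_xT$ has the sign of $x$. The event $\{|S_n-b|\le B/2\}$ has probability at least $1-4\theta$. On this event, by concavity,
$$
|D_xT|\ge\min\Bigl(\frac12,\frac{|D_xS_n|}B\Bigr)\ge\frac{|D_xS_n|}{C_1W_n(x)}\,\min\Bigl(\frac12,\frac{C_1W_n(x)}B\Bigr).
$$
Lemma \ref{l:smooth} (ii) now gives
$$
|ED_xT|\ge(c_1/C_1-4\theta)\min\bigl(1/2,\,C_1W_n(x)/B\bigr).
$$
It remains to take $\theta_0=c_1/(8C_1)$ and to use the lower bound in \eqref{e:poin}.
\end{proof}

\subsection{The shape of the sum: ergodicity is enough}

Let $(B_n)$ be admissible, and fix $K$ so large that $9\Lambda_n(KB_n)\le1/2$ for large $n$. In this subsection we delete the shocks in
$$
A=\{\widetilde W_n>KB_n\},\qquad\widetilde W_n=\sum_{-n<j\le2n}w_j .
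$$
By stationarity,
\begin{equation}\label{e:wide}
\nu(A)\le\int\tau\bigl(\widetilde W_n/(KB_n)\bigr)^2d\nu\le9\Lambda_n(KB_n).
\end{equation}
Put $Y_n=S_n(\eta')/B_n$. From now on $\eta_1,\eta_2$ are formed from the restriction of $\nu$ to $A^c$. Define a measure on $\bbr$ by
\begin{equation}\label{e:kappa}
\kappa_n(\cdot)=\int_0^1\!\!\int_{A^c}E\bigl[D_xY_n(\eta_1)D_xY_n(\eta_2)\,\one\bigl(D_xY_n(\eta_1)\in\cdot\bigr)\bigr]\,\nu(dx)\,du .
\end{equation}
It is nonnegative by (B). It is supported by $[-C_1K,C_1K]$, and its mass is at most $C_1^2K^2$. Therefore $e^{g_n}$, where
$$
g_n(t)=\int\frac{e^{ity}-1-ity}{y^2}\,\kappa_n(dy),
$$
is an infinitely divisible characteristic function.

\begin{lemma}\label{l:ode}
For every real $t$, $\ Ee^{it(Y_n-EY_n)}-e^{g_n(t)}\to0$.
\end{lemma}

\begin{proof}
Here $C$ may depend on $K$ and on a bounded range of $t$, but not on $n$ or $u$. Let $f_n(t)=Ee^{it(Y_n-EY_n)}$. By \eqref{e:cov},
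$$
f_n'(t)=i\int_0^1E\bigl[e^{it(Y_n(\eta_1)-EY_n)}\,\Psi\bigr]du,\qquad
\Psi=\int_{A^c}D_xY_n(\eta_2)\bigl(e^{itD_xY_n(\eta_1)}-1\bigr)\nu(dx).
$$
Moreover, $i\int_0^1E\Psi\,du=g_n'(t)$. It is enough to prove that
\begin{equation}\label{e:conc}
E|\Psi-E\Psi|\to0
\end{equation}
uniformly in $u$ and in bounded $t$. Indeed, then $f_n'-g_n'f_n\to0$ locally uniformly. Since $g_n$ is locally bounded, uniformly in $n$, integrating $(f_ne^{-g_n})'$ gives the claim.

The first step is to show that the influence of the remaining shocks is spread evenly over the sample:
\begin{equation}\label{e:spread}
q_j:=\int_{A^c}w_jW_n\,d\nu\le CB_n^2/n,\qquad1\le j\le n .
\end{equation}
Let $V_j=\sum_{|i-j|\le n}w_i$, so that $W_n\le V_j\le\widetilde W_n$ for these $j$. Then
$$
q_j\le q:=\int w_jV_j\,\one(V_j\le KB_n)\,d\nu ,
$$
and $q$ does not depend on $j$. If $V_j\le KB_n$ for some $j\in\{1,\ldots,n\}$, then $W_n\le KB_n$. Therefore
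$$
\sum_{j=1}^nw_jV_j\one(V_j\le KB_n)\le\min(\widetilde W_n,KB_n)^2 .
$$
Integrating and using \eqref{e:wide}, we get $nq\le K^2B_n^2$. This proves \eqref{e:spread}.

Next, let $Y_n^\vep$ and $\Psi^\vep$ be defined with $\phi_\vep$ in place of $\phi$. The partial derivatives of $(a,b)\mapsto a(e^{itb}-1)$ are bounded by $|t|\max(|a|,|b|)$. Hence Lemma \ref{l:smooth} (i) and \eqref{e:delete} give
\begin{equation}\label{e:psieps}
E|\Psi-\Psi^\vep|\le C\omega_n(\vep)B_n^{-2}\int_{A^c}W_n^2\,d\nu\le C\omega_n(\vep).
\end{equation}

Finally, $\Psi^\vep$ is a functional of three independent Poisson measures, with total mean measure at most $2\nu$. Adding a shock $y$ to any of them changes each of $D_xY_n^\vep(\eta_1)$ and $D_xY_n^\vep(\eta_2)$ by at most $C_\vep B_n^{-1}\sum_{j=1}^nw_j(x)w_j(y)$. By \eqref{e:spread}, it changes $\Psi^\vep$ by at most
$$
CC_\vep B_n^{-2}\sum_{j=1}^nq_jw_j(y)\le CC_\vep W_n(y)/n .
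$$
By \eqref{e:poin} and \eqref{e:erg},
$$
E|\Psi^\vep-E\Psi^\vep|^2\le CC_\vep^2\,n^{-2}\int W_n^2\,d\nu\to0 .
$$
Together with \eqref{e:psieps}, this proves \eqref{e:conc} on letting $n\to\infty$ and then $\vep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (ii) and (iii)]
By part (i), $(B_n)$ is admissible. Fix a large $K$. Along a subsequence $\kappa_n$ converges weakly to some $\kappa^K$. By Lemma \ref{l:ode}, $Y_n-EY_n$ then converges to an infinitely divisible law whose L\'evy measure is $y^{-2}\kappa^K(dy)$ on $\bbr\setminus\{0\}$.

The variables $Y_n$ and $S_n/B_n$ coincide with probability at least $1-\nu(A)\ge1/2$. So the constants $EY_n-b_n/B_n$ are bounded, and we may assume that they converge. Thus $Y_n-b_n/B_n$ has an infinitely divisible limit $\mu^K$, and
$$
\sup_E|\mu^K(E)-\mu(E)|\le\limsup_n\nu(A)\le9\limsup_n\Lambda_n(KB_n).
$$
As $K\to\infty$ we obtain $\mu^K\Rightarrow\mu$. The class of infinitely divisible laws is weakly closed, which proves (ii).

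Suppose that \eqref{e:lind} holds. Then $\nu(A)\le3\nu(W_n>KB_n/3)\to0$, so $\mu^K=\mu$. Also
$$
\kappa_n(|y|>\vep)\le C_1^2K^2\,\nu(W_n>\vep B_n/C_1)\to0 .
$$
Hence $\kappa^K$ is concentrated at the origin, and $\mu$ is Gaussian.

Suppose that \eqref{e:lind} fails. Passing to a subsequence, we have $\nu(W_n>\vep B_n)\ge\vep$ for some $\vep>0$. By admissibility there is $K_0$ such that, for all large $K$ and then all large $n$, the set
$$
A^c\cap\{\vep B_n<W_n\le K_0B_n\}
$$
has measure at least $\vep/2$, while $C_1\nu(A)\le c_1/2$. For $x$ in this set,
$$
|D_xY_n|\le C_1W_n(x)/B_n,\qquad E|D_xY_n|\ge c_1W_n(x)/(2B_n).
$$
Therefore $|D_xY_n|\ge c_1\vep/4$ with probability at least $p=c_1/(4C_1)$. Since $\eta_1$ and $\eta_2$ are conditionally i.i.d., this event occurs for both with probability at least $p^2$. By \eqref{e:kappa},
$$
\kappa_n\bigl(c_1\vep/4\le|y|\le C_1K_0\bigr)\ge(\vep/2)\,p^2(c_1\vep/4)^2 .
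$$
So the L\'evy measures of the laws $\mu^K$ give a fixed compact subset of $\bbr\setminus\{0\}$ a mass bounded away from zero. Under weak convergence of infinitely divisible laws, the L\'evy measures converge vaguely away from the origin (Theorem 8.7 in \cite{Sato}). Hence $\mu$ is not Gaussian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
If \eqref{e:lind} holds, then
\begin{equation}\label{e:scaling}
\Lambda_n(tB_n)=t^{-2}\Lambda_n(B_n)+o(1)\quad\text{for every }t>0 .
\end{equation}
Suppose that it holds for $B_n^*$. Since $\nu(W_n>0)\ge\nu(x_0\ne0)>0$, we have $B_n^*>0$ for large $n$, and so $\Lambda_n(B_n^*)=1$. By \eqref{e:scaling}, $(B_n^*)$ is admissible. By the theorem, all subsequential limits of the median centered sums are nondegenerate Gaussian laws. Rescaling by a multiple of the interquartile range gives convergence to $N(0,1)$.

Conversely, let $(S_n-b_n)/B_n\Rightarrow N(0,1)$. By the theorem, \eqref{e:lind} holds and $\Lambda_n(B_n)$ is bounded away from $0$ and $\infty$. Now \eqref{e:scaling} shows that $B_n^*\asymp B_n$.
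\end{proof}

\begin{remark}{\rm
Ergodicity cannot be dropped. Let $M_n=M<\infty$, assume (A) and (B), and suppose that $(H_j)$ is not ergodic. Then $S_n/n$ converges in $L^2$ to a bounded random variable. By \eqref{e:poin} and Lemmas \ref{l:smooth} and \ref{l:erg}, its variance is positive. Such a variable is not infinitely divisible.
}\end{remark}

\section{Identifying the limit}\label{sec:limit}

Truncation makes the shocks interact, because one of them can push the process against the bound and hide another. We now show that, in a wide range of cases, this interaction matters only through its average. Define
$$
\bar\phi(y)=E\bigl[\phi(\xi+y)-\phi(\xi)\bigr],\qquad G_n(x)=\sum_{j=1}^n\bar\phi(x_j/M_n),\qquad J_n=\int G_n\,d(\eta-\nu).
$$
If $M=\infty$, then $\bar\phi=\phi$. The variable $J_n$ is infinitely divisible, and its L\'evy measure is the image of $\nu$ under $G_n$. Its limits are therefore given by the classical criteria. The next theorem does not use (B).

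\begin{theorem}\label{t:reduce}
Assume (A), and let $(B_n)$ be admissible. Suppose that either $M=\infty$, or $c(h)\to0$ and $B_n^2/n\to\infty$. Then, for suitable constants $b_n$,
\begin{equation}\label{e:reduce}
(S_n-J_n-b_n)/B_n\prob0 .
\end{equation}
The same holds along any subsequence.
\end{theorem}

\begin{proof}
Delete the shocks in $A=\{W_n>KB_n\}$, with $K$ so large that $\Lambda_n(KB_n)\le1$ for large $n$. Then $\nu(A)\le1$ and $\int_{A^c}W_n^2\,d\nu\le K^2B_n^2$. By \eqref{e:poin} and \eqref{e:delete},
\begin{equation}\label{e:varred}
\Var\bigl((S_n-J_n)(\eta')\bigr)\le e\int_{A^c}E\bigl(D_xS_n-G_n(x)\bigr)^2\,\nu(dx).
\end{equation}
Let $S_n^\vep$ be the sum formed with $\phi_\vep$. By Lemma \ref{l:smooth} (i),
$$
\|D_xS_n-G_n(x)\|_2\le\bigl(\Var D_xS_n^\vep\bigr)^{1/2}
+\bigl[\omega_n(\vep)+\omega_\infty(\vep)+C_\vep E\tau(H_0/M_n-\xi)\bigr]W_n(x).
$$
The bracket tends to zero as $n\to\infty$ and then $\vep\to0$. A second application of \eqref{e:poin} gives
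$$
\Var D_xS_n^\vep\le C_\vep^2\int\Bigl(\sum_{j=1}^nw_j(x)w_j(y)\Bigr)^2\nu(dy)
=C_\vep^2\sum_{j,k=1}^nw_j(x)w_k(x)\,c_n(j-k).
$$
If $M=\infty$, the integral of the last sum over $A^c$ is at most $c_n(0)K^2B_n^2=o(B_n^2)$. In the other case it is at most
$$
K^2B_n^2\sup_{|h|>L}c_n(h)+(2L+1)\,n\,c_n(0)^2
$$
for every $L$, which again gives $o(B_n^2)$. Thus the variance in \eqref{e:varred} is $o(B_n^2)$ for every large $K$. Since $\limsup_nP(\eta'\ne\eta)\to0$ as $K\to\infty$, \eqref{e:reduce} holds with $b_n$ a median of $S_n-J_n$.
\end{proof}

At a bounded level the condition $B_n^2/n\to\infty$ loses nothing, as the following alternative shows.

\begin{prop}\label{p:alt}
Assume (A) and (B), let $M<\infty$, and let $(H_j)$ be ergodic.

(i) If $\chi<\infty$, then $S_n$ is asymptotically normal, with a normalization of the order of $\sqrt n$.

(ii) If $\chi=\infty$, then for every $K$ we have $\Lambda_n(K\sqrt n)>1$ for all large $n$. Hence every admissible sequence satisfies $B_n^2/n\to\infty$. If $(H_j)$ is mixing, \eqref{e:reduce} therefore holds for every normalization that makes the centered sums tight.
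\end{prop}

\begin{proof}
(i) Put $W_\infty=\sum_{j\in\bbz}\tau(x_j)$, so that $\chi=\int\tau(x_0)W_\infty\,d\nu$. We have $\int W_n^2\,d\nu\asymp n$. By stationarity and dominated convergence,
\begin{equation}\label{e:L2lind}
\int W_n^2\one(W_n>\vep\sqrt n)\,d\nu\le Cn\int\tau(x_0)W_\infty\one(CW_\infty>\vep\sqrt n)\,d\nu=o(n).
\end{equation}
Thus $B_n^*\asymp\sqrt n$, and Corollary \ref{c:main} applies.

(ii) Suppose that $\Lambda_n(K\sqrt n)\le1$ along a subsequence, and let $A=\{W_n>K\sqrt n\}$. Then $\nu(A)\le1$. For fixed $L$, the Cauchy--Schwarz inequality and \eqref{e:erg} give
$$
\sum_{\substack{1\le j,k\le n\\|j-k|\le L}}c_n(j-k)\le\int_{A^c}W_n^2\,d\nu+(2L+1)\int_AW_n\,d\nu\le K^2n+o(n).
$$
Dividing by $n$, and letting $n$ and then $L$ tend to infinity, we get $\chi<\infty$. This proves the first claim. The others follow from it, from Lemma \ref{l:erg}, and from Theorems \ref{t:main} and \ref{t:reduce}.
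\end{proof}

Next we show that part (ii) of Theorem \ref{t:main} cannot be improved, even when all the observations lie in $[-1,1]$. The construction adapts the universal law of \cite{Doe}.

\begin{prop}\label{p:univ}
For every $\alpha\in(0,2)$ there is a process \eqref{e:model} with one-signed shocks, tail exponent $\alpha$ and $c(h)\to0$ such that, under plain truncation at $M_n=1$, every infinitely divisible law is a subsequential limit of centered and scaled sums $S_n$.
\end{prop}

\begin{proof}
Let $(\Pi_k)$ list, each infinitely often, the finitely supported measures on $\bbr\setminus\{0\}$ with rational atoms and masses. Given integers $n_k\uparrow\infty$, put $\ell_k(y)=\lceil|y|n_k^{2/3}\rceil$. For every $i\in\bbz$ and every atom $y$ of $\Pi_k$, give mass $\Pi_k\{y\}/n_k$ to the shock ${\rm sign}(y)\one_{[i,i+\ell_k(y))}$. Call these the shocks of level $k$. As level $0$, add the shocks of an i.i.d.\ symmetric $\alpha$-stable sequence.

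The levels below $k$ contribute at most $C_kn$ to $\int W_n^2\,d\nu$, where $C_k$ does not depend on $n_k$. Choose $n_k$ inductively so that
$$
C_kn_k^{-1/3}\le2^{-k},\qquad n_k^{-1}\int\bigl(n_{k-1}+\ell_k(y)\bigr)\,\Pi_k(dy)\le2^{-k}.
$$
Then $c(h)\to0$. Also, $H_0$ is the sum of a stable variable and an independent difference of two Poisson variables. So it has tail exponent $\alpha$, and $\bar\phi(1)>0>\bar\phi(-1)$.

Take $n=n_k$ and $B_n=n^{2/3}$, along those $k$ for which $\Pi_k$ equals a given $\Pi$. The lower levels contribute at most $2^{-k}$ to $\Lambda_n(B_n)$. The shocks of higher levels that meet $[1,n]$, and those of level $k$ that straddle one of its ends, have total measure $O(2^{-k})$. Hence $(B_n)$ is admissible. After centering, $J_n/B_n$ converges to the compound Poisson law whose L\'evy measure is the image of $\Pi$ under $y\mapsto|y|\,\bar\phi({\rm sign}\,y)$. By Theorem \ref{t:reduce}, so does $S_n/B_n$. The shifts of these laws are dense among the infinitely divisible laws, and the set of subsequential limits is closed.
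\end{proof}

For linear processes and a growing level, infinite divisibility of the innovations is not needed.

\begin{prop}\label{p:linear}
Let $H_j=\sum_ia_{j-i}Z_i$ converge a.s., where $(a_i)$ is bounded and the $Z_i$ are i.i.d. Put $x^{(i)}=(a_{j-i}Z_i)_j$, let $\nu$ be the sum of the laws of the $x^{(i)}$, and assume that $\int\tau(x_0)^2\,d\nu<\infty$. If $M=\infty$, (A) holds and $(B_n)$ is admissible, then \eqref{e:reduce} holds with
$$
J_n=\sum_i\bigl(G_n(x^{(i)})-EG_n(x^{(i)})\bigr).
$$
\end{prop}

\begin{proof}
Let $A=\{W_n>KB_n\}$, with $\Lambda_n(KB_n)\le1/2$. The event $\mathcal E$ that no $x^{(i)}$ lies in $A$ has probability at least $1-\nu(A)\ge1/2$. Given $\mathcal E$, the innovations are still independent. Let $F=S_n-J_n$, and let $F_i$ be its value when $Z_i$ is replaced by $0$.

By (A), the function $\theta(h)=\sup_y|\Delta_y\phi(h)-\phi(y)|/\tau(y)$ is bounded and tends to zero as $h\to0$. The variables $H_j-x_j^{(i)}$ are independent of $Z_i$ and form a tight family. Hence
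$$
\theta_n:=\sup_{i,j}\bigl\|\theta\bigl((H_j-x_j^{(i)})/M_n\bigr)\bigr\|_2\to0 .
$$
By the Efron--Stein and Minkowski inequalities,
$$
\Var(F\mid\mathcal E)\le2\sum_iE\bigl[(F-F_i)^2\one(x^{(i)}\notin A)\bigr]\le2\theta_n^2\int_{A^c}W_n^2\,d\nu=o(B_n^2).
$$
We conclude by letting $K\to\infty$, as in Theorem \ref{t:reduce}.
\end{proof}

\section{Soft and hard truncation of stable processes}\label{sec:stable}

In this section $(H_j)$ is $\alpha$-stable, $0<\alpha<2$; that is, $\nu(r\,\cdot)=r^{-\alpha}\nu(\cdot)$ for $r>0$. Until the last subsection the truncation is plain. We put
$$
\delta_n=nM_n^{-\alpha}.
$$
If $M_n\to\infty$, then $nP(|H_0|>M_n)\sim\nu(|x_0|>1)\,\delta_n$. So hard truncation means that $\delta_n\to\infty$.

\subsection{Short memory: the independent theory survives}

\begin{theorem}\label{t:short}
Let $(H_j)$ be ergodic and $\alpha$-stable, with one-signed shocks. The following are equivalent.

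(a) $\chi<\infty$.

(b) For every sequence $M_n\to\infty$ with $\delta_n\to\infty$, the variables $(S_n-ES_n)/\sqrt{\delta_n}$ have a Gaussian limit.

(c) For some fixed level $M$ with $P(|H_0|<M)>0$, the variables $(S_n-b_n)/\sqrt n$ are tight for some $b_n$.

If they hold, the limit in (b) is $N(0,\chi)$.
\end{theorem}

For i.i.d.\ observations with $\nu(|x_0|>1)=1$ we have $\chi=2/(2-\alpha)$, the variance found by \cite{CS}.

\begin{proof}
The equivalence of (a) and (c) follows from Proposition \ref{p:alt} and Theorem \ref{t:main} (i).

Assume (a). We have $|G_n|=W_n$. By scaling, the image of $\nu$ under $W_n$ is $M_n^{-\alpha}$ times its image at level $1$. Therefore $\int G_n^2\,d\nu\sim\chi\delta_n$. As in \eqref{e:L2lind}, the part of this integral over $\{W_n>\vep\sqrt{\delta_n}\}$ is $o(\delta_n)$. Hence $J_n/\sqrt{\delta_n}\Rightarrow N(0,\chi)$, and Theorem \ref{t:reduce} gives the same limit for $S_n$. Centering by the mean is allowed because $\Var S_n=O(\delta_n)$ by \eqref{e:poin}.

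If (a) fails, apply Proposition \ref{p:alt} (ii) to all large integer levels. A diagonal argument gives $M_n\to\infty$, so slowly that $\delta_n\to\infty$ and $\Lambda_n(M_n\sqrt n)>1$ for large $n$. Then $(\sqrt{\delta_n})$ is not admissible, and (b) fails.
\end{proof}

\subsection{Slowly decaying shocks: hard truncation can leave the sum heavy}

Let $\rho(dz)=(\alpha/2)|z|^{-1-\alpha}dz$. Let $(Z_i)$ be i.i.d.\ symmetric stable variables with L\'evy measure $\rho$, and consider
$$
H_j=\sum_{i<j}(j-i)^{-\beta}Z_i,\qquad\alpha\beta>1 .
$$
For a fixed level the three types of limit below are known from the papers cited in Section \ref{sec:intro}. The theorem shows that they persist throughout the hard truncation regime.

\begin{theorem}\label{t:ma}
Let $M_n\to M\in(0,\infty]$ and $\delta_n\to\infty$.

(i) If $\beta<1$, then $S_n/(n^{1-\beta}\delta_n^{1/\alpha})$ converges to $P(|H_0|<M)$ times the $\alpha$-stable limit of the nontruncated sums $n^{\beta-1-1/\alpha}\sum_{j\le n}H_j$.

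(ii) If $1<\beta<2/\alpha$, then $S_n/\delta_n^{1/(\alpha\beta)}$ converges to a nondegenerate symmetric $\alpha\beta$-stable law.

(iii) If $\beta>2/\alpha$, then $S_n$ is asymptotically normal, with a normalization of the order of $\sqrt{\delta_n}$.
\end{theorem}

\begin{proof}
In case (iii),
$$
\chi=\int\Bigl(\sum_{k\ge1}\tau(zk^{-\beta})\Bigr)^2\rho(dz)\le C\int\min(|z|,|z|^{1/\beta})^2\rho(dz)<\infty .
$$
So Theorem \ref{t:short} or Proposition \ref{p:alt} applies.

In the other two cases let $B_n$ be the stated normalization. The process is mixing, and $B_n^2/n\to\infty$ if $M<\infty$. Describe a shock by its time $i=\lceil ns\rceil$ and its size $z=n^{1/\alpha}v$. Then $\nu$ becomes $ds\,\rho(dv)$, and
$$
G_n=\sum_{1\le j\le n,\ j>i}\bar\phi\bigl(\delta_n^{1/\alpha}v\,(j-i)^{-\beta}\bigr).
$$
Here $\bar\phi$ is odd and nondecreasing, $|\bar\phi|\le\tau$, and $\bar\phi'(0)=P(|H_0|<M)$. It suffices to bound $W_n/B_n$ by a function $U(s,v)$ with $\iint\tau(U)^2\,ds\,d\rho<\infty$, and to find the almost everywhere limit of $G_n/B_n$. The bound gives admissibility. By symmetry we may take $b_n=0$ in \eqref{e:reduce}. The limit of
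$$
Ee^{itJ_n/B_n}=\exp\Bigl\{-\iint\bigl(1-\cos(tG_n/B_n)\bigr)\,ds\,\rho(dv)\Bigr\}
$$
then follows by dominated convergence.

In case (i), the bound $\tau(y)\le|y|$ allows $U=C|v|(1+|s|)^{-\beta}\one(s\le1)$. Since $\delta_n=O(n)$, we have $\delta_n^{1/\alpha}n^{-\beta}\to0$. So $\bar\phi$ can be linearized in the terms with $j-i>\vep n$, while the other terms contribute $O(|v|\vep^{1-\beta})$ to $G_n/B_n$. Therefore
$$
G_n/B_n\to\bar\phi'(0)\,v\int_{0}^1(r-s)^{-\beta}\one(r>s)\,dr .
$$
The nontruncated sum gives the same expression without the factor $\bar\phi'(0)$.

In case (ii), $\delta_n^{1/\alpha}=B_n^\beta$, $B_n\to\infty$ and $B_n/n\to0$. Thus $G_n/B_n$ is a Riemann sum of mesh $1/B_n$, and
$$
G_n/B_n\to\one(0<s<1)\int_0^\infty\bar\phi(vr^{-\beta})\,dr=\gamma\,{\rm sign}(v)|v|^{1/\beta}\,\one(0<s<1)
$$
with $0<\gamma<\infty$. We may take $U=C|v|^{1/\beta}$ for $|s|\le1$, $U=|v||s|^{-\beta}$ for $s<-1$, and $U=0$ for $s>1$. The image of $\rho$ under $v\mapsto{\rm sign}(v)|v|^{1/\beta}$ is an $\alpha\beta$-stable L\'evy measure.
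\end{proof}

\begin{remark}{\rm
At a fixed level the ergodic theorem shows that the ratio of the sum of any positive power of the absolute truncated observations to its largest term tends to infinity. The test of \cite{CS} based on this ratio then correctly reports hard truncation. In cases (i) and (ii) the sum nevertheless has an infinite variance limit.
}\end{remark}

\subsection{Recurrent shocks: the threshold moves}

Let $(Y_j)$ be an irreducible null recurrent Markov chain on a countable set, and fix a state $o$. Let $m$ be its shift invariant measure on two-sided paths, normalized by $m(Y_0=o)=1$. Let $\nu$ be the image of $\rho\times m$ under $x_j=z\one(Y_j=o)$. Such processes are generated by conservative flows; see \cite{RSX}, and \cite{OS} for their nontruncated sums. Put
$$
u_k=P_o(Y_k=o),\qquad U_n=\sum_{0\le k<n}u_k ,
$$
so that $u_k\to0$, $U_n\to\infty$ and $U_n=o(n)$. No regular variation is assumed.

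\begin{theorem}\label{t:rec}
Let $M_n\to M\in(0,\infty]$. If $\delta_n/U_n\to\infty$, then $S_n$ is asymptotically normal, with a normalization of the order of $(\delta_nU_n)^{1/2}$. If $\delta_n/U_n\to0$, then $M_nS_n$ has the same $\alpha$-stable limit as $\sum_{j\le n}H_j$, under the same normalization.
\end{theorem}

\begin{proof}
We have $c(h)=c(0)u_{|h|}\to0$, so the process is ergodic. Also $W_n=\tau(z/M_n)L_n$, where $L_n$ is the number of visits to $o$ during $[1,n]$. The Markov property gives $U_{2n}\le2U_n$, and
$$
\frac{nU_n}4\le\int L_n^2\,dm\le2nU_n,\qquad\int L_n^3\,dm\le6nU_n^2,\qquad m(L_n\ge1)\,U_n\le\int L_{2n}\,dm=2n .
$$

In the first case put $B_n^2=\delta_nU_n$. Then
$$
\int W_n^2\,d\nu\asymp B_n^2,\qquad\int W_n^3\,d\nu\le CB_n^3(U_n/\delta_n)^{1/2}=o(B_n^3),
$$
and Corollary \ref{c:main} applies.

In the second case $M=\infty$. Put $B_n=M_n^{-1}(\int L_n^\alpha\,dm)^{1/\alpha}$. The image of $\nu$ under $zL_n/(M_nB_n)$ is $\rho$, and $W_n\le|z|L_n/M_n$, so $(B_n)$ is admissible. Moreover, $G_n=zL_n/M_n$ outside the set $\{|z|>M_n,\,L_n\ge1\}$, whose measure is at most $2\delta_n/U_n\to0$. The claim follows from Theorem \ref{t:reduce} and symmetry.
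\end{proof}

\subsection{Discontinuous functions}

For stable processes at a fixed level, the smoothness in (A) can be removed.

\begin{prop}\label{p:bv}
Let $(H_j)$ be $\alpha$-stable with $c(h)\to0$, let $M_n=1$, and let $\phi$ be any function of bounded variation on $\bbr$. If $(B_n)$ is admissible and $B_n^2/n\to\infty$, then \eqref{e:reduce} holds.
\end{prop}

This covers the empirical distribution function at a point. It also covers, at a fixed level, the model of \cite{CS} with square integrable i.i.d.\ overshoots, since replacing these by their mean changes the sum by $O_P(\sqrt n)$.

\begin{proof}
Write $\phi=\phi_\vep+\psi$ as in Lemma \ref{l:smooth}. Theorem \ref{t:reduce} applies to $\phi_\vep-\phi_\vep(0)$. The remainder $\psi$ is bounded, and its $L^1(\bbr)$ norm satisfies $\|\psi\|_1\le C\vep$. Delete the shocks in $A=\{W_n>KB_n\}$, where $\nu(A)\le1$. It suffices to show that the versions of $S_n(\eta')$ and $J_n(\eta')$ formed with $\psi$ have variances at most $C\vep^2K^2B_n^2+o(B_n^2)$.

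The density of $H_0$ is bounded and Lipschitz, so $|E\Delta_y\psi(H_0)|\le C\|\psi\|_1\tau(y)$. This gives the bound for $J_n$.

For $S_n$, put $\sigma(s,t)=\int(1-\cos(sx_j+tx_k))\,d\nu$. Then
$$
|\sigma(s,t)-\sigma(s,0)-\sigma(0,t)|\le C\,c(j-k)\max(|s|,|t|)^\alpha .
$$
This is clear when $\max(|s|,|t|)=1$, and follows in general by scaling. Hence there is $L$ such that, for $|j-k|>L$, the characteristic function of $(H_j(\eta_1),H_k(\eta_2))$ is bounded by $C\exp(-c|s|^\alpha-c|t|^\alpha)$, uniformly in $u$. The deletion changes only the constant $C$ here. For smooth $\psi$, Fourier inversion gives
$$
\bigl|E\bigl[\Delta_y\psi(H_j(\eta_1))\,\Delta_z\psi(H_k(\eta_2))\bigr]\bigr|\le C\|\psi\|_1^2\,\tau(y)\tau(z).
$$
By \eqref{e:cov},
$$
\bigl|\Cov\bigl(\psi(H_j(\eta')),\psi(H_k(\eta'))\bigr)\bigr|\le C\|\psi\|_1^2\int_{A^c}w_jw_k\,d\nu .
$$
This extends to our $\psi$ by mollification, because the marginal laws have densities. Summing over $|j-k|>L$ gives at most $C\vep^2K^2B_n^2$. The remaining covariances add up to $O(n)=o(B_n^2)$.
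\end{proof}

\bigskip

{\bf Summary} \ For ergodic processes with one-signed shocks, Corollary \ref{c:main} decides in every case whether the truncated sum is asymptotically Gaussian. Three questions remain open.
\begin{itemize}
\item Theorem \ref{t:reduce} allows shocks that change sign. If their contributions cancel, however, it only shows that the sum is of a smaller order. We do not have a criterion for that case.
\item Discontinuous functions are treated only for stable processes at a fixed level. An extension to growing levels would bear on the Hill estimator under long memory.
\item We do not give a statistical test of \eqref{e:lind}. Such a test would have to measure the duration of the shocks as well as their height.
\end{itemize}

\end{document}
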